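\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\GL}{\operatorname{GL}}
\newcommand{\avgdim}{\operatorname{avgdim}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Average dimension without the classification]
{Average Dimension of Fixed Point Spaces Without the Classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a finite group $G$ act linearly on a finite dimensional space $V$,
and suppose that a normal subgroup $N$ has no trivial composition
factor on $V$. Guralnick and Mar\'oti proved that the fixed point
spaces of the elements in a coset of $N$ have average dimension at
most $(1/p)\dim V$, where $p$ is the least prime dividing $|G|$. Their
proof rests on the classification of finite simple groups. We give a
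short proof which does not. The bound $(1/2)\dim V$, which contains a
1966 conjecture of Neumann, is obtained by linear algebra alone, and it
holds even if $N$ is not normal. The improvement for groups of odd order
uses the Odd Order Theorem, as it does in the original proof.
\end{abstract}
\maketitle

\section{Introduction}

Throughout, $G$ is a non-trivial finite group, $F$ is any field, and
$V$ is a non-zero left $FG$-module of finite dimension. We write
$C_V(x)$ for the space of vectors fixed by $x \in G$ and, as in
\cite{GM}, we put
$$
\avgdim(S,V) = \frac{1}{|S|} \sum_{x \in S} \dim C_V(x)
$$
whenever $\emptyset \neq S \subseteq G$. A conjecture from Neumann's
thesis \cite{N}, later Problem 8.5 of the Kourovka Notebook, asserts
that $\avgdim(G,V) \leq (1/2)\dim V$ if $V$ is irreducible and
non-trivial. Neumann and Vaughan-Lee \cite{NV} settled the solvable
case and the case of coprime characteristic. For general groups, Segal
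and Shalev \cite{SS} reached the constant $3/4$, and Isaacs, Keller,
Meierfrankenfeld, and Moret\'o \cite{IKMM} the constant $(p+1)/2p$,
where $p$ is the least prime dividing $|G|$. Guralnick and Mar\'oti
\cite[Theorem 1.1]{GM} then proved the conjecture in the following
stronger form.

\begin{thm}[Guralnick, Mar\'oti]
\label{t1}
Let $p$ be the least prime dividing $|G|$. If $N$ is normal in $G$ and
no composition factor of the $FN$-module $V$ is trivial, then
$$
\avgdim(Ng,V) \leq (1/p)\dim V \quad \text{for all } g \in G.
$$
\end{thm}

Equality holds for a faithful $1$-dimensional representation of
$G = N = C_p$.

The proof in \cite{GM} passes to a minimal normal subgroup. The
difficult case is that of a product of non-abelian simple groups, which
forces $p=2$. It is treated by combining Scott's inequality
\cite{Scott} with the results of Breuer, Guralnick, and Kantor
\cite{BGK} on probabilistic generation, supplemented by separate
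arguments for some exceptional groups. Those results depend on the
Classification of Finite Simple Groups (CFSG). We know of no earlier
proof, even of Neumann's conjecture, that avoids CFSG.

The purpose of this note is to replace all of this by a half-page
argument in linear algebra. It needs no reduction of the group, the
field, or the module, and it does not use normality.

\begin{thm}
\label{t2}
Let $N$ be any subgroup of $G$ such that no composition factor of the
$FN$-module $V$ is trivial. Then
$$
\avgdim(Ng,V) \leq (1/2)\dim V \quad \text{for all } g \in G.
$$
\end{thm}

Theorem \ref{t2} contains Neumann's conjecture, and it contains Theorem
\ref{t1} for every group of even order. Since $C_V(1) = V$, it also
gives an element $x \in N$ with $\dim C_V(x) < (1/2)\dim V$. (Using
CFSG, Guralnick and Malle \cite{GMa} found an element with
$\dim C_V(x) \leq (1/3)\dim V$ when $N$ is irreducible. We do not
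recover that result.)

The idea is to regard $C_V(x)$ as the intersection of the graph of $x$
with the diagonal of $V \oplus V$, and then to allow any subspace in
place of the diagonal. The larger problem has a symmetry which the
original one lacks: $N$ permutes the graphs by acting on the second
coordinate only. An extremal subspace inherits this symmetry, and
therefore splits as a direct sum. For such a subspace the bound is
obvious.

The device which makes an extremal subspace invariant is standard. It
is the argument for the uniqueness of the first step in a
Harder--Narasimhan filtration; see Hu \cite[Proposition 2.8]{Hu} for
configurations of subspaces. The closest use of it that we know is by
Polishchuk and Ryan \cite[Theorem 3.1]{PR}, who approximate an almost
invariant subspace by an invariant one. Up to sign and normalization,
our function $f$ below is the function they minimize. In the same
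subject, Kazhdan and Polishchuk \cite[Section 2]{KP} study operators
through their graphs. Related estimates for the intersections of a
subspace with the translates of another in an irreducible module are
given by Jezernik and \v{S}penko \cite[Theorem 2.2]{JS} and by Vrana
and Zuiddam \cite[Lemma 3.6]{VZ}. What we add is the application to the
graphs of the elements of a coset, and hence to fixed point spaces.

For groups of odd order we follow the route of \cite{GM}, giving all
details. Here, and only here, we need a substantial outside result,
the theorem of Feit and Thompson \cite{FT} that every finite group of
odd order is solvable. Remark \ref{r1} shows that this too can be
avoided unless the characteristic of $F$ divides $|G|$. We do not know
how to avoid it for odd $p$ in that case.

\section{Proof of Theorem \ref{t2}}

For $x \in Ng$ let $\Gamma_x = \{(v,xv) : v \in V\}$ be the graph of
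$x$. For a subspace $U$ of $V \oplus V$ put
$$
f(U) = \frac{1}{|N|} \sum_{x \in Ng} \dim (U \cap \Gamma_x)
 - \frac{1}{2} \dim U.
$$
The diagonal $D = \{(v,v) : v \in V\}$ meets $\Gamma_x$ in a copy of
$C_V(x)$, so $f(D) = \avgdim(Ng,V) - (1/2)\dim V$. Thus it suffices to
prove that $f$ is never positive. As $f$ takes only finitely many
values, we may choose $U$ with $f(U)$ maximal and, subject to this,
with $\dim U$ maximal. We must show that $f(U) \leq 0$.

Let $N$ act on $V \oplus V$ by $a(v,w) = (v,aw)$. We first show that
$U$ is invariant. For any subspaces $X$, $Y$, $\Gamma$ of $V \oplus V$
we have $(X+Y) \cap \Gamma \supseteq (X \cap \Gamma) + (Y \cap \Gamma)$,
whence
$$
\dim((X+Y) \cap \Gamma) + \dim(X \cap Y \cap \Gamma)
 \geq \dim(X \cap \Gamma) + \dim(Y \cap \Gamma).
$$
Together with $\dim(X+Y) + \dim(X \cap Y) = \dim X + \dim Y$, this gives
$$
f(X+Y) + f(X \cap Y) \geq f(X) + f(Y).
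$$
Let $a \in N$. Since $a\Gamma_x = \Gamma_{ax}$, the element $a$ permutes
the graphs, and so $f(aU) = f(U)$. Therefore
$$
f(U + aU) \geq 2f(U) - f(U \cap aU) \geq f(U).
$$
By the choice of $U$ we get $U + aU = U$, as required.

Let $U_1$ and $U_2$ be the images of $U$ under the two coordinate
projections. Then $U_2$ is an $FN$-submodule of $V$. It has no non-zero
quotient on which $N$ acts trivially, so it is spanned by the vectors
$aw - w$ with $a \in N$ and $w \in U_2$. But if $(v,w) \in U$, then
$$
(0,aw-w) = a(v,w) - (v,w) \in U.
$$
Hence $U$ contains $0 \oplus U_2$, and it follows that
$U = U_1 \oplus U_2$.

Finally, both projections are injective on $\Gamma_x$, because $x$ is
invertible. So $U \cap \Gamma_x$ embeds in each of $U_1$ and $U_2$, and
$$
2 \dim(U \cap \Gamma_x) \leq \dim U_1 + \dim U_2 = \dim U
$$
for every $x \in Ng$. Thus $f(U) \leq 0$. \qed

\section{Proof of Theorem \ref{t1}}

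For odd $p$ we need the following elementary fact. It is
\cite[Lemma 2.1]{GM}, which refines \cite[Theorem 6.1]{NV}, and the
proof uses the same two cases as in \cite{GM}.

\begin{lem}
\label{l1}
Let $p$ be the least prime dividing $|G|$. If $A$ is a normal
elementary abelian $q$-subgroup of $G$ with $C_V(A) = 0$, then
$\avgdim(Ag,V) \leq (1/p)\dim V$ for all $g \in G$.
\end{lem}

\begin{proof}
Extending scalars does not change the dimensions of fixed point spaces,
so let $F$ be algebraically closed. Its characteristic is not $q$,
since a $q$-group in characteristic $q$ fixes a non-zero vector. Hence
$V$ is the direct sum of the non-zero spaces
$V_\lambda = \{v \in V : av = \lambda(a)v \text{ for all } a \in A\}$,
where the $\lambda : A \to F^\times$ are non-trivial homomorphisms.
These spaces are permuted by $g$. It is enough to prove the bound for
the sum $W$ of the spaces in one $\langle g \rangle$-orbit. Let $t$ be
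the length of this orbit.

If $t > 1$, then $t \geq p$ because $t$ divides $|G|$. Each $x \in Ag$
permutes the $t$ summands of $W$ cyclically, so a vector fixed by $x$
is determined by any one of its components. Thus
$\dim C_W(x) \leq (1/t)\dim W \leq (1/p)\dim W$.

If $t = 1$, say $W = V_\lambda$, then $C_W(ag)$ is the
$\lambda(a)^{-1}$-eigenspace of $g$ on $W$. As $a$ runs over $A$, the
scalar $\lambda(a)$ takes $q$ different values equally often.
Eigenspaces for different scalars are independent, so
$\avgdim(Ag,W) \leq (1/q)\dim W \leq (1/p)\dim W$.
\end{proof}

We can now deduce Theorem \ref{t1}. For $p = 2$ it is a special case of
Theorem \ref{t2}. So let $p$ be odd, in which case $G$ is solvable
\cite{FT}. For any $FG$-submodule $W$ of $V$ and any $x \in G$ we have
$\dim C_V(x) \leq \dim C_W(x) + \dim C_{V/W}(x)$, and the hypothesis on
$N$ passes to $W$ and $V/W$. So we may suppose that $V$ is irreducible.
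We may also replace $G$ by its image in $\GL(V)$, since this preserves
the average and does not decrease $p$.

The hypothesis gives $N \neq 1$, so $N$ contains a minimal normal
subgroup $A$ of $G$. By solvability $A$ is elementary abelian. As
$C_V(A)$ is a proper $FG$-submodule of $V$, it is zero. Lemma \ref{l1}
now applies to each of the cosets $Ax$ which partition $Ng$, and the
theorem follows. \qed

\begin{rem}
\label{r1}
This remark is not needed above. If the characteristic of $F$ does not
divide $|G|$, the classical Fej\'er kernel proves Theorem \ref{t1} for
all $p$ without \cite{FT}. In this case $V$ lifts, after extending
scalars, to a complex representation in which every subgroup has a
fixed point space of the same dimension as before. So let $V$ be a
unitary representation with $C_V(N) = 0$. Then $\sum_{a \in N} a$ acts
as zero. For $0 < |k| < p$ the map $x \mapsto x^k$ is injective on $G$
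and sends $Ng$ into, hence onto, $Ng^k$. Thus $\sum_{x \in Ng} x^k$ acts
as zero as well. Put $T_x = 1 + x + \cdots + x^{p-1}$. The operator
$T_x^*T_x$ is positive semidefinite and acts as $p^2$ on $C_V(x)$, so
$$
p^2 \avgdim(Ng,V) \leq \frac{1}{|N|} \sum_{x \in Ng} \tr(T_x^*T_x)
 = \frac{1}{|N|} \sum_{i,j=0}^{p-1} \sum_{x \in Ng} \tr(x^{j-i})
 = p \dim V.
$$
\end{rem}

\end{document}
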